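\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\epsilon}
\newcommand{\les}{\lesssim}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[Chaos expansion of 2D PAM at all times]{Chaos expansion of 2D parabolic Anderson model: the critical time and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For positive initial data, the 2D parabolic Anderson model has a Wiener chaos expansion in $L^2$ if and only if $t<t_c/2$, where $t_c$ is the reciprocal of a Gagliardo--Nirenberg constant. Truncating the polymer measure gives an expansion at every time, which converges in $L^p$ if and only if $pt<t_c$. The boundary case shows that the renormalized self-intersection local time of planar Brownian motion has an infinite exponential moment at its critical exponent.
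\end{abstract}

\maketitle

\section{Introduction and main result}

We study the planar parabolic Anderson model
\begin{equation}\label{e.pam}
\partial_tu=\tfrac12\Delta u+u\cdot(\dot W(x)-\infty),\qquad t\ge0,\ x\in\R^2,
\end{equation}
where $\dot W$ is a white noise in space, built on $(\Omega,\mathcal F,\PP)$. It was given a meaning by renormalization in \cite{GIP,H,HL}. Fix an even probability density $\varphi\in C_c^\infty(\R^2)$, and for $\eps\in(0,1]$ put
\[
\varphi_\eps=\eps^{-2}\varphi(\cdot/\eps),\qquad \dot W_\eps=\varphi_\eps\star\dot W,\qquad C_\eps=\tfrac1\pi\log\eps^{-1}.
\]
Given a bounded measurable $u_0$ and a planar Brownian motion $B$ started at $0$ and independent of $W$, the function
\begin{equation}\label{e.fk}
u_\eps(t,x)=\EE_B\Big[u_0(x+B_t)\exp\Big(\int_0^t\dot W_\eps(x+B_s)ds-C_\eps t\Big)\Big]
\end{equation}
solves the heat equation with potential $\dot W_\eps-C_\eps$. The solution $u$ of \eqref{e.pam} is the limit of $u_\eps$ in probability.

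Gu and Xu \cite{GX} showed that the $n$-th moment of $u$ is finite for $t<\delta/n^2$. Gu and Huang \cite[Theorem 1.1]{GH} proved that, for $t$ below an unspecified $t_0$, $u_\eps(t,x)$ converges in $L^2(\Omega)$ to an explicit chaos series. Later work brought out the role of the constant $t_c$ defined in \eqref{e.tc}. It is the exponential rate in the tail of the principal eigenvalue \cite{CvZ,HsL}. Matsuda \cite{M} proved that the fundamental solution on the diagonal has finite mean for $t<t_c$ and infinite mean for $t>t_c$. For the Wick-ordered equation, Chen, Deya, Ouyang and Tindel \cite{CDOT} found the threshold $t_c/(p-1)$ for moments of order $p\ge2$, and left the corresponding question for \eqref{e.pam} open. Quastel, Ram\'irez and Vir\'ag \cite{QRV} solved the Wick-ordered equation in $L^1$ for all times, and obtained \eqref{e.pam} from it by reweighting the paths.

Theorem~\ref{t.main} below finds the exact time interval on which the expansion of \cite{GH} holds, and gives a substitute valid for all $t$. It also determines all real $p>0$ for which $u_\eps$ converges in $L^p$. This includes the boundary case $pt=t_c$, which estimates on the exponential scale cannot decide.

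\subsection{Facts about Wiener chaos}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R^{2n})$, $W(h)=\int h\,dW$, and $I_n$ for the $n$-fold Wiener integral. For symmetric $f$ we have $\EE[I_n(f)^2]=n!\|f\|^2$, and
\begin{equation}\label{e.wick}
e^{W(h)-\frac12\|h\|^2}=\sum_{n\ge0}\frac{1}{n!}I_n(h^{\otimes n}).
\end{equation}
By the Cameron--Martin theorem, \eqref{e.wick} is the density of the law of $\dot W+h$ with respect to that of $\dot W$. Nelson's hypercontractivity inequality states that, for symmetric $f_n$ and $p\ge2$,
\begin{equation}\label{e.nelson}
\Big\|\sum_nI_n(f_n)\Big\|_{L^p(\Omega)}^2\le\sum_n(p-1)^n\,n!\,\|f_n\|^2 .
\end{equation}
See \cite{J} for these facts.

\subsection{Self-intersection local time and the truncated polymer}

Fix $t>0$ and $x\in\R^2$. Let $\ell$ be the occupation measure of $(x+B_s)_{s\le t}$, let $\ell_\eps=\varphi_\eps\star\ell$, and set
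\[
\gamma_\eps(t)=\tfrac12\|\ell_\eps\|^2-\tfrac12\EE_B\|\ell_\eps\|^2,\qquad
m_\eps(t)=\tfrac12\EE_B\|\ell_\eps\|^2-C_\eps t .
\]
We often omit the argument $t$. By \cite[Lemma 1.1]{GX}, $m_\eps(t)$ converges to $m(t)=t(\mu_1+\mu_2\log t)$ for some constants $\mu_1,\mu_2$. In particular it is bounded in $\eps\in(0,1]$. The variables $\gamma_\eps(t)$ converge to the renormalized self-intersection local time $\gamma(t)$, which has the law of $t\gamma(1)$. Define
\begin{equation}\label{e.tc}
\frac1{t_c}=\sup_{0\ne f\in H^1(\R^2)}\frac{\int f^4}{\|f\|^2\|\nabla f\|^2},\qquad\quad \theta=\frac32-\frac{t_c}{2\pi}.
\end{equation}
The choice $f=e^{-|x|^2/2}$ shows that $t_c\le2\pi$, so $\theta\ge\frac12$. Numerically, $t_c\approx5.85$ and $\theta\approx0.569$. Bass and Chen \cite{BC} proved that
\begin{equation}\label{e.bc}
\EE_B[e^{\gamma(t)}]<\infty\ \text{ if }t<t_c,\qquad \EE_B[e^{\gamma(t)}]=\infty\ \text{ if }t>t_c .
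\end{equation}

For an integrable functional $g$ of $B$, define a symmetric function $J_n(g)\in L^1(\R^{2n})$ by requiring that, for all bounded measurable $F$,
\[
\int F\,J_n(g)\,dy=\frac1{n!}\,\EE_B\Big[g\int_{[0,t]^n}F(x+B_{s_1},\dots,x+B_{s_n})\,ds\Big].
\]
It exists because $(B_{s_1},\dots,B_{s_n})$ has a density for almost every $s$. Here $J_0(g)=\EE_B[g]$. For $K\in\mathbb N$, put
\[
g_K=u_0(x+B_t)\,e^{\gamma}\,1_{\{\gamma\le K\}},\qquad f_n^K=e^{m}J_n(g_K).
\]
When $t<t_c$ we may also take $K=\infty$, and we write $f_n=f_n^\infty$. This $f_n$ is the symmetrization of the coefficient in \cite[Theorem 1.1]{GH}. Thus $f^K_n$ is obtained from that coefficient by restricting the annealed polymer weight $e^\gamma d\PP_B$ to $\{\gamma\le K\}$.

\begin{theorem}\label{t.main}
Let $u_0$ be bounded and measurable, $x\in\R^2$ and $t>0$.
\begin{enumerate}
\item For each $K\in\mathbb N$, the series $u^K=\sum_nI_n(f_n^K)$ converges absolutely in $L^q(\Omega)$ for all $q\in[1,\infty)$. For every $p\in(0,t_c/t)$, $u_\eps(t,x)$ converges in $L^p(\Omega)$ as $\eps\to0$, and its limit satisfies
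\begin{equation}\label{e.all}
u(t,x)=\lim_{K\to\infty}\sum_{n=0}^\infty I_n(f_n^K)\qquad\text{almost surely and in }L^p(\Omega).
\end{equation}
\item If $t<t_c$, then $f_n\in L^2(\R^{2n})$, $\EE[u(t,x)I_n(h)]=n!\langle f_n,h\rangle$ for all symmetric $h\in L^2(\R^{2n})$, and
\begin{equation}\label{e.rate}
\limsup_{n\to\infty}\big(n!\,\|f_n\|^2\big)^{1/n}\le\frac{t}{t_c-t}.
\end{equation}
If $t<t_c/2$, then
\begin{equation}\label{e.chaos}
u(t,x)=\sum_{n=0}^\infty I_n(f_n),
\end{equation}
and the series converges absolutely in $L^p(\Omega)$ for $2\le p<t_c/t$.
\item Suppose that $u_0\ge0$ everywhere and $u_0\ge c_0>0$ near $x$. There is $c>0$, depending only on $\varphi$ and on this neighborhood, such that
\begin{equation}\label{e.lower}
\EE[u(t,x)^p]\ge c\,c_0^p\,(t_c-pt)^{-\theta}\qquad\text{for }0<p<t_c/t,
\end{equation}
and $\EE[u(t,x)^p]=\infty$ for all $p\ge t_c/t$. For $t<t_c$, \eqref{e.rate} is an equality. In particular, $u(t,x)$ has a chaos expansion in $L^2(\Omega)$ if and only if $t<t_c/2$.
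\end{enumerate}
\end{theorem}

The case $p=1$, $u_0\equiv1$ settles the value of $t$ that is missing from \eqref{e.bc}.

\begin{corollary}\label{c.bc}
There is $c>0$ such that $\EE_B[e^{t\gamma(1)}]\ge c(t_c-t)^{-\theta}$ for $0<t<t_c$. Moreover, $\EE_B[e^{t_c\gamma(1)}]=\infty$.
\end{corollary}

\begin{remark}
Two ideas behind \eqref{e.all} come from \cite{QRV}. One is that the mutual intersection local time has exponential moments once a small set of paths is removed. The other is that \eqref{e.pam} is the Wick-ordered model reweighted by $e^\gamma$. Here we show that the level sets of $\gamma$ itself serve as the truncation, and we find the optimal range of $p$. Our treatment of the kernels follows \cite{GH}.
\end{remark}

\begin{remark}
To prove \eqref{e.lower} we shift the noise by a bump of width $L^{-1/2}$, which creates an eigenvalue close to $L$. When $pt=t_c$, the gain $e^{ptL}$ cancels the Gaussian cost $e^{-t_cL}$, and powers of $L$ decide the outcome. Renormalization costs $L^{-t_c/2\pi}$ and localization costs $L^{-1}$, while about $L^{5/2}$ bumps can be told apart. These effects appear in the nonrigorous instanton computations of the density of states in \cite{Ca,BP}. Those computations suggest that $\theta$ is the true exponent, but we do not prove an upper bound matching \eqref{e.lower}.
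\end{remark}

\section{Proof of the main result}

For $g\in L^1(\PP_B)$, define
\[
\U_\eps(g)=\EE_B\big[g\,e^{W(\ell_\eps)-\frac12\|\ell_\eps\|^2}\big].
\]
This map is linear and order preserving, and $\EE|\U_\eps(g)|\le\EE_B|g|$. Formula \eqref{e.fk} becomes
\begin{equation}\label{e.uU}
u_\eps(t,x)=e^{m_\eps}\,\U_\eps\big(u_0(x+B_t)e^{\gamma_\eps}\big).
\end{equation}
Superscripts $1,2$ refer to two independent copies of $B$, and $\EE_B$ then averages over both. We let $\alpha_\eps=\langle\ell^1_\eps,\ell^2_\eps\rangle\ge0$. Its limit $\alpha$ is the mutual intersection local time (Lemma~\ref{l.exp}). The theorem rests on four lemmas.

\begin{lemma}\label{l.kernel}
Let $g\in L^r(\PP_B)$ for some $r>1$. Then $J_n(g)\in L^2(\R^{2n})$ and
\begin{equation}\label{e.norm}
n!\,\|J_n(g)\|^2=\frac1{n!}\EE_B[g^1g^2\alpha^n].
\end{equation}
If these numbers are summable, then $\U_\eps(g)\to\sum_nI_n(J_n(g))$ in $L^2(\Omega)$.
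\end{lemma}

\begin{lemma}\label{l.moment}
If $p>0$ and $pt<t_c$, then $\sup_\eps\EE|u_\eps(t,x)|^p<\infty$.
\end{lemma}

\begin{lemma}\label{l.tight}
For every $t>0$, $\ \sup_\eps\EE\big[1\wedge\U_\eps(e^{\gamma_\eps}1_{\{\gamma>K\}})\big]\to0$ as $K\to\infty$.
\end{lemma}

\begin{lemma}\label{l.lower}
Let $u_0$ be the indicator of the open disc with center $x$ and radius $2r$. There is $c=c(r,\varphi)>0$ such that, whenever $p,t>0$ and $pt<t_c$,
\[
\liminf_{\eps\to0}\EE[u_\eps(t,x)^p]\ge c\,(t_c-pt)^{-\theta}.
\]
\end{lemma}

Below, $a\les b$ means $a\le Cb$ with $C$ independent of $\eps$.

\medskip
\noindent\emph{Proof of Theorem~\ref{t.main} and Corollary~\ref{c.bc}.}
(1) By Lemma~\ref{l.exp}(2), $\zeta=\alpha-\gamma^1-\gamma^2$ has all positive exponential moments. So \eqref{e.norm} gives, for every $\rho>0$,
\[
\sum_n\rho^nn!\,\|f_n^K\|^2\les\EE_B\big[e^{\gamma^1+\gamma^2+\rho\alpha}1_{\{\gamma^1,\gamma^2\le K\}}\big]\le e^{2(1+\rho)K}\EE_B[e^{\rho\zeta}]<\infty .
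\]
By \eqref{e.nelson}, the series $u^K$ converges absolutely in every $L^q$. By Lemma~\ref{l.kernel}, $e^{m_\eps}\U_\eps(g_K)\to u^K$ in $L^2$. Next, \eqref{e.uU} yields
\[
|e^{-m_\eps}u_\eps(t,x)-\U_\eps(g_K)|\les\U_\eps\big(|e^{\gamma_\eps}-e^\gamma|1_{\{\gamma\le K\}}\big)+\U_\eps\big(e^{\gamma_\eps}1_{\{\gamma>K\}}\big).
\]
The first term tends to $0$ in $L^1(\Omega)$ as $\eps\to0$. Indeed, $\gamma_\eps\to\gamma$ in probability, and $e^{\gamma_\eps}1_{\{\gamma\le K\}}\le e^Ke^{\gamma_\eps-\gamma}$ is uniformly integrable by Lemma~\ref{l.exp}(1). Lemma~\ref{l.tight} controls the second term. Hence
\[
\lim_{K\to\infty}\limsup_{\eps\to0}\EE\big[1\wedge|u_\eps(t,x)-u^K|\big]=0 .
\]
Thus $u_\eps(t,x)$ is Cauchy in probability, and $u^K$ converges in probability to the same limit $u(t,x)$. Lemma~\ref{l.moment}, used with an exponent in $(p,t_c/t)$, upgrades the convergence of $u_\eps(t,x)$ to $L^p$.

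If $u_0\ge0$, then $u^K$ is nonnegative and nondecreasing in $K$, because $\U_\eps$ preserves order. So $u^K\uparrow u(t,x)$ almost surely, and in $L^p$ by dominated convergence. Linearity gives \eqref{e.all} in general. For $u_0\ge0$ and all $t>0$, monotone convergence also gives the identities
\begin{equation}\label{e.mom}
\EE[u(t,x)]=e^m\EE_B[g_\infty],\qquad \EE[u(t,x)^2]=e^{2m}\EE_B[g_\infty^1g_\infty^2e^\alpha],
\end{equation}
where both sides may be infinite.

(2) For $t<t_c$, \eqref{e.bc} shows that $g_\infty\in L^r(\PP_B)$ for some $r>1$. By \eqref{e.norm}, $f_n\in L^2$ and $f_n^K\to f_n$ in $L^2$. Since $u^K\to u(t,x)$ in $L^p$ for some $p>1$, we can let $K\to\infty$ in $\EE[u^KI_n(h)]=n!\langle f_n^K,h\rangle$. By \eqref{e.norm} and Lemma~\ref{l.exp}(2),
\[
\sum_n\rho^nn!\,\|f_n\|^2<\infty\qquad\text{for }0<\rho<t_c/t-1,
\]
which is \eqref{e.rate}. If $t<t_c/2$, then $u(t,x)\in L^2(\Omega)$, so \eqref{e.chaos} holds. For $2\le p<t_c/t$, choose $\rho>p-1$ above. Then \eqref{e.nelson} gives $\|I_n(f_n)\|_{L^p}\le C((p-1)/\rho)^{n/2}$, which is summable.

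(3) The bound \eqref{e.lower} follows from Lemma~\ref{l.lower}, monotonicity in $u_0$, and the $L^p$ convergence in (1). If $p\ge t_c/t$, then $1+\EE[u(t,x)^p]\ge\EE[u(t,x)^{p'}]$ for all $p'\in(0,t_c/t)$. The right side is unbounded in $p'$, because $\theta>0$. Corollary~\ref{c.bc} now follows from the first identity in \eqref{e.mom}, since $m$ is bounded on $(0,t_c]$.

It remains to prove equality in \eqref{e.rate}. For $a,b\ge0$, let
\[
\Psi(a,b)=\EE_B\big[u_0(x+B^1_t)\,u_0(x+B_t^2)\,e^{a(\gamma^1+\gamma^2)+b\alpha}\big],
\]
so that $\sum_n\rho^nn!\|f_n\|^2=e^{2m}\Psi(1,\rho)$. The set $\{\Psi<\infty\}$ is convex, and it contains $\{a+b<t_c/t\}$ by Lemma~\ref{l.exp}(2). By Brownian scaling and \eqref{e.mom}, $\Psi(a,a)$ is a positive multiple of the second moment at $(at,x)$ of the solution started from $y\mapsto u_0(x+(y-x)/\sqrt a)$. Therefore $\Psi(a,a)=\infty$ when $2a\ge t_c/t$.

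Suppose that $\Psi(1,\rho)<\infty$ for some $\rho>t_c/t-1$. Join $(1,\rho)$ to $(0,b)$ if $\rho\le1$, and to $(b,0)$ otherwise. If $b<t_c/t$ is close enough to $t_c/t$, this segment meets the diagonal at a point $(a,a)$ with $2a>t_c/t$. This contradicts convexity. So the power series has radius of convergence exactly $t_c/t-1$. \qed

\medskip
\noindent\emph{Proof of Lemma~\ref{l.kernel}.}
Since $\|\ell_\eps\|\le t\|\varphi_\eps\|$, we can multiply \eqref{e.wick} by $g$ and average over $B$. This gives $\U_\eps(g)=\sum_nI_n(J_{n,\eps})$, where
\begin{equation}\label{e.normeps}
J_{n,\eps}=\frac1{n!}\EE_B[g\,\ell_\eps^{\otimes n}]=\varphi_\eps^{\otimes n}\star J_n(g),\qquad n!\,\|J_{n,\eps}\|^2=\frac1{n!}\EE_B[g^1g^2\alpha_\eps^n].
\end{equation}
The last expression converges to the right side of \eqref{e.norm}, because $\alpha_\eps\to\alpha$ in every $L^q(\PP_B)$. As $J_{n,\eps}\to J_n(g)$ in $L^1$, Fatou's lemma shows that $J_n(g)\in L^2$. Its mollifications $J_{n,\eps}$ therefore converge to it in $L^2$ and have norm at most $\|J_n(g)\|$. Both claims follow. \qed

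\medskip
\noindent\emph{Proof of Lemma~\ref{l.moment}.}
We may take $u_0\equiv1$. For $p\ge2$, \eqref{e.nelson} and \eqref{e.normeps} give
\[
\|u_\eps(t,x)\|_{L^p}^2\les\EE_B\big[e^{\gamma_\eps^1+\gamma_\eps^2+(p-1)\alpha_\eps}\big],
\]
which is bounded by Lemma~\ref{l.exp}(2).

For $p<2$, we cut $[0,t]$ into $N$ steps of length $s=t/N$ and use exponential weights that change with time, as in \cite{HL}. Let $q_s$ be the heat kernel, and let $\EE_{y\to z}$ denote expectation for a Brownian bridge $X$ from $y$ to $z$ of duration $s$. Define
\begin{align*}
P(y,z)&=q_s(y-z)\,\EE_{y\to z}\exp\Big(\int_0^s\dot W_\eps(X_\tau)d\tau-C_\eps s\Big),\\
A(y,z)&=e^{-|y|}e^{N|y-z|}P(y,z).
\end{align*}
We identify kernels with integral operators. The kernel $P$ is symmetric, and $u_\eps(t,\cdot)=P^N1$. For $j\le N$ we have $e^{-(j+1)|y|}e^{j|z|}\le e^{-|y|}e^{N|y-z|}$. Hence, with $\|\cdot\|_\op$ the operator norm on $L^2(\R^2)$,
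\begin{equation}\label{e.step}
\|e^{-(j+1)|\cdot|}Pf\|\le\|A\|_\op\,\|e^{-j|\cdot|}f\|,\qquad 1\le j\le N.
\end{equation}

Let $n\ge1$ be an integer with $T=2ns<t_c$. The trace of $(AA^*)^n$ is an integral over cycles $y_0,y_1,\dots,y_{2n}=y_0$. We keep the factor $e^{-|y_0|}$, bound the other factors $e^{-|y_i|}$ by $1$, and join the bridges into a loop. Averaging over the noise, we get
\begin{equation}\label{e.trace}
\EE\,\mathrm{tr}(AA^*)^n\les\EE_X\Big[e^{N\sum_{i=1}^{2n}|X_{is}-X_{(i-1)s}|}\;e^{\frac12\|\ell^X_\eps\|^2-C_\eps T}\Big].
\end{equation}
Here $X$ is a bridge from $0$ to $0$ of duration $T$, with occupation measure $\ell^X$. The first exponential has moments of all orders. By H\"older's inequality and Lemma~\ref{l.exp}(3), the right side is bounded in $\eps$. Consequently,
\begin{equation}\label{e.op}
\sup_\eps\EE\|A\|_\op^{2n}<\infty\qquad\text{if }2ns<t_c .
\end{equation}

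Choose $N$ with $pt+2t/N<t_c$, and let $n=\lceil Np/2\rceil$. Then $2ns<t_c$ and $Np\le2n$. By stationarity and $N$ applications of \eqref{e.step},
\[
\EE[u_\eps(t,x)^p]=\EE\int_{[0,1]^2}(P^N1)^p\le\EE\Big(\int_{[0,1]^2}(P^N1)^2\Big)^{p/2}\les\EE\|A\|_\op^{Np}\les1 .\qed
\]

\medskip
\noindent\emph{Proof of Lemma~\ref{l.tight}.}
We keep the notation above, now with $N$ chosen so that $2s<t_c$. We also use the forms $Q$ of the appendix. Let $w_j$ be the indicator of $[(j-1)s,js)$, and let $\gamma_{\eps,j}=Q(w_j,\sigma_\eps)$ be the analogue of $\gamma_\eps(s)$ for the $j$-th piece of the path. In any inner product space,
\begin{equation}\label{e.polar}
\Big\|\sum_{j=1}^Nv_j\Big\|^2=N\sum_{j=1}^N\|v_j\|^2-\sum_{i<j}\|v_i-v_j\|^2 .
\end{equation}
It follows that $\gamma_\eps=N\sum_j\gamma_{\eps,j}-\sum_{i<j}Q(w_i-w_j,\sigma_\eps)$. Let $E=\{\max_j\gamma_{\eps,j}\le M\}$. By Lemma~\ref{l.form}(2) and H\"older's inequality,
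\begin{equation}\label{e.good}
\EE\,\U_\eps\big(e^{\gamma_\eps}1_{E\cap\{\gamma>K\}}\big)=\EE_B\big[e^{\gamma_\eps}1_{E\cap\{\gamma>K\}}\big]\le Ce^{N^2M}\PP_B(\gamma>K)^{1/2},
\end{equation}
with $C$ independent of $\eps,M,K$.

To treat $E^c$, let $Z_j(x)=e^{m_\eps}\U_\eps(e^{\gamma_\eps}1_{\{\gamma_{\eps,j}>M\}})$. Define $\tilde P$ and $\tilde A$ like $P$ and $A$, but with the indicator of
\[
\tfrac12\|\ell^X_\eps\|^2-C_\eps s-m_\eps(s)>M
\]
inserted in the bridge expectation. The Markov property gives $Z_j=P^{j-1}\tilde PP^{N-j}1$. Since \eqref{e.step} also holds for the pair $\tilde P,\tilde A$,
\[
\int_{[0,1]^2}Z_j\les\|A\|_\op^{N-1}\|\tilde A\|_\op .
\]

Now $\|\tilde A\|_\op^2\le\iint\tilde A(y,z)A(y,z)\,dy\,dz$. The mean of this integral is bounded as in \eqref{e.trace} with $n=1$, with the above indicator imposed on the first half of the loop. The law of that half has density at most $2$ with respect to Wiener measure. So, by Lemma~\ref{l.form}(1), the event has probability at most $CM^{-2}$. H\"older's inequality and Lemma~\ref{l.exp}(3) then show that $\sup_\eps\EE\|\tilde A\|^2_\op\to0$ as $M\to\infty$. Using stationarity and \eqref{e.op} with $n=1$, we obtain
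\[
\sup_\eps\EE[1\wedge Z_j(x)]\le\sup_\eps\EE\Big[1\wedge\int_{[0,1]^2}Z_j\Big]\longrightarrow0\qquad\text{as }M\to\infty .
\]
Finally, $\U_\eps(e^{\gamma_\eps}1_{E^c})\les\sum_jZ_j(x)$. We add this to \eqref{e.good}, let $K\to\infty$, and then let $M\to\infty$. \qed

\medskip
\noindent\emph{Proof of Lemma~\ref{l.lower}.}
In this proof the positive constants $c,C,L_0$ depend only on $r$ and $\varphi$. Take $x=0$, let $D=\{|y|<r\}$, and let $v$ be given by \eqref{e.fk} with initial condition $1_D$. For $y\in D$, the disc with center $y$ and radius $2r$ contains $D$. So stationarity of the noise gives
\begin{equation}\label{e.avg}
|D|\,\EE[u_\eps(t,0)^p]\ge\EE\int_Dv(t,y)^pdy .
\end{equation}

\emph{Step 1: a family of shifts.} The supremum in \eqref{e.tc} is attained at a smooth, positive, radial function $\psi$ \cite{W}. Both $\psi$ and $\nabla\psi$ decay exponentially \cite[Theorem 8.1.1]{Cz}. After rescaling, we have $\|\psi\|=1$ and $\|\nabla\psi\|^2=2$, and hence $\int\psi^4=2/t_c$. For $L\ge L_0\ge1$, let
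\[
\Gamma=\big\{i=(i_0,i')\in\mathbb Z\times\mathbb Z^2:\ \sqrt L\le i_0\le2\sqrt L,\ |i'|\le rL/4\big\}.
\]
Then $cL^{5/2}\le|\Gamma|\le CL^{5/2}$ if $L_0$ is large. For $i\in\Gamma$, set $\lambda_i=i_0\sqrt L\in[L,2L]$, $z_i=i'/L$, and
\[
\psi_i(y)=\sqrt{\lambda_i}\,\psi\big(\sqrt{\lambda_i}(y-z_i)\big),\qquad h_i=t_c\psi_i^2 .
\]
By scaling,
\[
\tfrac12\|h_i\|^2=t_c\lambda_i,\qquad \int h_i\psi_i^2-\tfrac12\|\nabla\psi_i\|^2=\lambda_i .
\]
Fix $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$ and $\chi=1$ on $\{|y|\le r/2\}$, and put $\phi_i=\chi\psi_i/\|\chi\psi_i\|$. The cutoff causes errors that are exponentially small in $\sqrt L$. So for $L_0$ large, and for $\eps$ small depending on $L$,
\begin{equation}\label{e.profile}
\phi_i^2\le CL,\qquad\int(\varphi_\eps\star h_i)\phi_i^2-\tfrac12\|\nabla\phi_i\|^2\ge\lambda_i-1\qquad\text{for all }i\in\Gamma.
\end{equation}

The shifts are well separated. First,
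\[
\|h_i-h_j\|\ge\big|\,\|h_i\|-\|h_j\|\,\big|\ge c\,|i_0-j_0|.
\]
Second, $\hat h_i(k)=t_ce^{ik\cdot z_i}\widehat{\psi^2}(k/\sqrt{\lambda_i})$, where $\widehat{\psi^2}$ is real and at least $\frac12$ on some disc $\{|k|\le k_0\}$. For $a,b>0$ and real $\vartheta$ we have $|ae^{i\vartheta}-b|^2\ge ab\,|e^{i\vartheta}-1|^2$. Plancherel's identity therefore gives
\[
\|h_i-h_j\|^2\ge c\int_{|k|\le k_0\sqrt L}|e^{ik\cdot(z_i-z_j)}-1|^2dk\ge c\min(L,|i'-j'|^2).
\]
Together, these bounds give $\|h_i-h_j\|^2\ge c\min(L,|i-j|^2)$. Hence
\begin{equation}\label{e.sep}
\sum_{j\in\Gamma}e^{-\|h_i-h_j\|^2/8}\le C+|\Gamma|e^{-cL}\le C .
\end{equation}

\emph{Step 2: change of measure.} Let $M_j=e^{W(h_j)-\frac12\|h_j\|^2}$. We insert $1=\sum_iM_i/\sum_jM_j$ and apply the Cameron--Martin theorem to each term:
\begin{equation}\label{e.split}
\EE\int_Dv(t,y)^pdy=\sum_{i\in\Gamma}\EE\int_D\frac{v_i(t,y)^p}{S_i}\,dy .
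\end{equation}
Here $v_i$ is defined like $v$, with potential $V_i=\dot W_\eps+\varphi_\eps\star h_i-C_\eps$, and
\[
S_i=e^{t_c\lambda_i}\sum_{j\in\Gamma}e^{W(h_j)-\frac12\|h_j-h_i\|^2}.
\]

To capture the renormalization we use the exponential transform of \cite{HL}, at the scale of the bump. Define $G$ by $\hat G(k)=(L+|k|^2/2)^{-1}$, and put $G_\eps=G\star\varphi_\eps$. The field $Y(y)=W(G_\eps(y-\cdot))$ is smooth, stationary and Gaussian, with variance $\nu=\|G_\eps\|^2\le(2\pi L)^{-1}$. Fix $i$, and set
\[
\Phi=\phi_i\,e^{Y-\nu},\qquad\QQ(d\omega,dy)=\Phi(\omega,y)^2\,\PP(d\omega)\,dy .
\]
Then $\QQ$ is a probability measure on $\Omega\times D$. Under $\QQ$, the point $y$ has density $\phi_i^2$. Given $y$, the noise is a white noise shifted by $2G_\eps(y-\cdot)$. By Jensen's inequality,
\begin{equation}\label{e.jensen}
\EE\int_D\frac{v_i(t,y)^p}{S_i}\,dy\ge\exp\EE_\QQ\big[p\log v_i(t,y)-\log\Phi^2-\log S_i\big].
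\end{equation}
We estimate the three terms in the exponent. The positive part of $\log v_i$ is $\QQ$-integrable because $v_i$ has all moments for fixed $\eps$.

\emph{Step 3: the energy.} For almost every realization, $v_i(s,\cdot)$ is smooth and positive for $s>0$. As $s\to0$, it tends to $1$ uniformly on the support of $\Phi$. We integrate by parts and complete the square, as in the variational formula of \cite{DV}:
\begin{align*}
\frac{d}{ds}\int\Phi^2\log v_i&=\int\Big(\tfrac12\Phi^2|\nabla\log v_i|^2-\Phi\nabla\Phi\cdot\nabla\log v_i+V_i\Phi^2\Big)\\
&\ge\int\Big(V_i\Phi^2-\tfrac12|\nabla\Phi|^2\Big).
\end{align*}
By stationarity, $Y(y)$ and $\nabla Y(y)$ are uncorrelated, hence independent. So
\[
\EE|\nabla\Phi|^2=|\nabla\phi_i|^2+\phi_i^2\,\EE|\nabla Y|^2,\qquad\EE[\dot W_\eps\Phi^2]=2\phi_i^2\,\EE[\dot W_\eps Y].
\]
Let $\sigma_\eps(k)=\hat\varphi(\eps k)^2$. Using $|k|^2\hat G/2\le1$ and $1-\sigma_\eps(k)\le C\eps|k|$, we find
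\begin{align*}
2\EE[\dot W_\eps Y]-\tfrac12\EE|\nabla Y|^2&=\int\sigma_\eps\Big(2\hat G-\frac{|k|^2}2\hat G^2\Big)\frac{dk}{(2\pi)^2}\ge\int_{|k|\le1/\eps}\hat G\,\frac{dk}{(2\pi)^2}-C\\
&=\frac1{2\pi}\log\Big(1+\frac1{2\eps^2L}\Big)-C\ge C_\eps-\frac1{2\pi}\log L-C .
\end{align*}
We integrate over $s\in(0,t)$, take expectations, and use \eqref{e.profile}. The constant $C_\eps$ cancels, and we obtain
\begin{equation}\label{e.energy}
\EE_\QQ[\log v_i(t,y)]\ge t\Big(\lambda_i-\frac1{2\pi}\log L-C\Big).
\end{equation}

\emph{Step 4: the entropy.} Since $\EE_\QQ[Y(y)]=2\nu$, \eqref{e.profile} gives
\begin{equation}\label{e.ent1}
\EE_\QQ[\log\Phi^2]=\int\phi_i^2\log\phi_i^2+2\nu\le\log L+C .
\end{equation}
The shift by $2G_\eps(y-\cdot)$ changes each $W(h_j)$ by at most $2\|h_j\|\|G_\eps\|\le C$. Hence $\EE_\QQ[\log S_i]\le\EE[\log S_i]+C$. Write
\[
S_i=e^{t_c\lambda_i+W(h_i)}\sum_jR_j,\qquad R_j=e^{W(h_j-h_i)-\frac12\|h_j-h_i\|^2}.
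\]
We have $\sum_jR_j\le(\sum_jR_j^{1/2})^2$ and $\EE[R_j^{1/2}]=e^{-\|h_j-h_i\|^2/8}$. So Jensen's inequality and \eqref{e.sep} yield
\begin{equation}\label{e.ent2}
\EE_\QQ[\log S_i]\le t_c\lambda_i+2\log\sum_j\EE[R_j^{1/2}]+C\le t_c\lambda_i+C .
\end{equation}

Insert \eqref{e.energy}--\eqref{e.ent2} in \eqref{e.jensen}, and recall that $pt<t_c$ and $\lambda_i\le2L$. Each term of \eqref{e.split} is then at least $cL^{-1-t_c/2\pi}e^{-2(t_c-pt)L}$. There are at least $cL^{5/2}$ terms, so \eqref{e.avg} gives
\[
\liminf_{\eps\to0}\EE[u_\eps(t,0)^p]\ge cL^{\theta}e^{-2(t_c-pt)L}.
\]
The choice $L=L_0t_c/(t_c-pt)$ proves the lemma. \qed

\appendix
\section{Technical lemmas}

\subsection{Quadratic forms in the occupation measure}

Fix $T>0$. Let $w:[0,T]\to[-1,1]$ be measurable, and let $\sigma:\R^2\to\R$ be even, bounded and integrable. Set $\hat\ell_w(k)=\int_0^Tw(s)e^{ik\cdot B_s}ds$ and
\[
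Q(w,\sigma)=\frac12\int\sigma(k)\Big(|\hat\ell_w(k)|^2-\EE_B|\hat\ell_w(k)|^2\Big)\frac{dk}{(2\pi)^2},\qquad|\sigma|_*=\sup_k\frac{|\sigma(k)|}{(1+|k|)^{1/2}} .
\]
With $\sigma_\eps=\hat\varphi(\eps\,\cdot)^2\in[0,1]$, we have $\gamma_\eps(T)=Q(1,\sigma_\eps)$. The next lemma adapts classical arguments of Varadhan \cite{V} and Le Gall \cite{LG} to general $w$ and $\sigma$.

\begin{lemma}\label{l.form}
\begin{enumerate}
\item For $1\le r<\infty$, $\|Q(w,\sigma)\|_{L^r}\le C_{r,T}|\sigma|_*$. Thus $Q$ extends by continuity to all even, bounded, measurable $\sigma$, with the same bound.
\item If $0\le\sigma\le1$, then $\EE_B[e^{-qQ(w,\sigma)}]\le C_{q,T}$ for every $q\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $r$ is an even integer. For $|w|,|w'|\le1$, consider the real random variable
\[
\Lambda(\sigma)=\int\sigma(k)\int_0^1\!\!\int_0^1w(s)w'(s')e^{ik\cdot(B^1_s-B^2_{s'})}ds\,ds'\,dk .
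\]
Centered Gaussian characteristic functions are positive, so
\begin{gather*}
\EE_B[\Lambda(\sigma)^r]\le|\sigma|_*^r\int F(k)^2\prod_{j=1}^r(1+|k_j|)^{1/2}dk,\\
F(k)=\int_{[0,1]^r}\EE_B\big[e^{i\sum_jk_j\cdot B_{s_j}}\big]ds .
\end{gather*}
Ordering the times gives $F\le C_r\sum_\pi\prod_j(1+|\eta^\pi_j|)^{-2}$, where $\pi$ runs over permutations and $\eta^\pi_j=k_{\pi(j)}+\dots+k_{\pi(r)}$. For each $\pi$ we also have $\prod_j(1+|k_j|)^{1/2}\le\prod_j(1+|\eta^\pi_j|)$. Since $(1+|\eta|)^{-3}$ is integrable on $\R^2$, the Cauchy--Schwarz inequality in $\pi$ yields
\begin{equation}\label{e.cross}
\|\Lambda(\sigma)\|_{L^r}\le C_r|\sigma|_* .
\end{equation}

Up to a null set, the triangle $\{0\le s'<s\le T\}$ is the disjoint union of the squares $I^-\times I^+$. Here $I$ runs over the dyadic subintervals of $[0,T]$, and $I^\pm$ are its two halves. The $2^j$ squares of generation $j$ have side $\delta=T2^{-j-1}$ and give independent centered contributions to $Q$. By scaling, each has the law of $(2\pi)^{-2}\delta\,\Lambda(\sigma(\cdot/\sqrt\delta))$ minus its mean, for suitable weights. By \eqref{e.cross}, its $L^r$ norm is at most $C\delta^{3/4}|\sigma|_*$. By the Marcinkiewicz--Zygmund inequality, generation $j$ has norm at most $C2^{-j/4}|\sigma|_*$, which is summable. The extension exists because $|\sigma1_{\{|k|>N\}}|_*\le N^{-1/2}\sup|\sigma|$.

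(2) We have $\EE_B|\hat\ell_w(k)|^2\le C(1+|k|)^{-2}$. So for $N\ge2$, $Q(w,\sigma1_{\{|k|\le N\}})\ge-C_1\log N$, with $C_1$ depending only on $T$. Applying (1) to $\sigma1_{\{|k|>N\}}$, we get
\[
\PP_B\big(Q(w,\sigma)<-C_1\log N-1\big)\le C_{r,T}N^{-r/2}\qquad\text{for every }r\ge1 .
\]
Hence the lower tail decays faster than any exponential.
\end{proof}

Since $|1-\sigma_\eps|_*\les\eps^{1/2}$, it follows that $\gamma_\eps(T)\to\gamma(T)=Q(1,1)$ in every $L^r$.

\subsection{Exponential moments up to the critical time}

For the heat kernel mollifier, an estimate of the same kind as (3) below is due to Matsuda \cite{M}.

\begin{lemma}\label{l.exp}
The following bounds are uniform in $\eps\in(0,1]$.
\begin{enumerate}
\item For all $q\ge0$, $\EE_B[e^{q(\gamma_\eps(t)-\gamma(t))}]\les1$. If also $qt<t_c$, then $\EE_B[e^{q\gamma_\eps(t)}]\les1$.
\item The variables $\alpha_\eps$ converge in every $L^r$ to a limit $\alpha$. With $\zeta_\eps=\alpha_\eps-\gamma^1_\eps-\gamma_\eps^2$, we have $\EE_B[e^{q\zeta_\eps}]\les1$ for all $q\ge0$. Moreover,
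\[
\EE_B\big[e^{a(\gamma^1_\eps+\gamma^2_\eps)+b\alpha_\eps}\big]\les1\qquad\text{if }a,b\ge0\text{ and }(a+b)t<t_c .
\]
Both bounds also hold for the limits as $\eps\to0$.
\item Let $X$ be a Brownian bridge from $0$ to $0$ of duration $T<t_c$. For some $q>1$,
\[
\EE_X\exp\Big(q\big(\tfrac12\|\ell_\eps^X\|^2-C_\eps T\big)\Big)\les1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\gamma_\eps-\gamma=-Q(1,1-\sigma_\eps)$, so the first bound is Lemma~\ref{l.form}(2). The second follows from the first, \eqref{e.bc} and H\"older's inequality.

(2) The convergence follows from \eqref{e.cross} and scaling. Running $B^1$ backward and then $B^2$ forward produces, after a translation, a Brownian motion on $[0,2t]$. For this motion and $w=1_{[0,t]}-1_{(t,2t]}$, we have $\zeta_\eps=\EE_B[\alpha_\eps]-Q(w,\sigma_\eps)$. So Lemma~\ref{l.form}(2) gives the first bound. For the second, write the exponent as $(a+b)(\gamma^1_\eps+\gamma^2_\eps)+b\zeta_\eps$, and use H\"older's inequality, independence and (1). Fatou's lemma handles the limits.

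(3) Choose $n\ge3$ and $q'>q>1$ with $q'Tn/(n-1)<t_c$, and let $T'=T(n-1)/n$. Cut the loop into $n$ arcs of equal duration, with mollified occupation densities $l_1,\dots,l_n$. Set
\[
U_j=\tfrac12\|\ell^X_\eps-l_j\|^2-C_\eps T',\qquad V_{ij}=\tfrac12\|l_i-l_j\|^2-2C_\eps T/n .
\]
Applying \eqref{e.polar} to the $n$ vectors $\ell_\eps^X-l_j$ gives
\[
\tfrac12\|\ell^X_\eps\|^2-C_\eps T=\frac{n}{(n-1)^2}\sum_jU_j-\frac1{(n-1)^2}\sum_{i<j}V_{ij}.
\]
Each $U_j$ and each $V_{ij}$ depends only on the increments of $X$ outside one of the arcs. The law of the increments of $X$ is invariant under cyclic shifts of time. On $[0,T']$, the law of $X$ has density $q_{T/n}(B_{T'})/q_T(0)\le n$ with respect to Wiener measure. So, at the cost of a factor $n$, the exponential moments of each term can be computed for a Brownian motion on $[0,T']$.

For a Brownian motion, $U_j=\gamma_\eps(T')+m_\eps(T')$. If $w_i,w_j$ are the indicators of the two time intervals, then
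\[
V_{ij}=Q(w_i-w_j,\sigma_\eps)+2m_\eps(T/n)-\EE_B\langle l_i,l_j\rangle .
\]
The last term is bounded, since
\[
0\le\EE_B\langle l_i,l_j\rangle\le\iint\frac{w_i(s)w_j(s')}{2\pi|s-s'|}\,ds\,ds'<\infty .
\]
By Lemma~\ref{l.form}(2), all negative exponential moments of $V_{ij}$ are therefore bounded in $\eps$. H\"older's inequality reduces the claim to a bound on $\EE_X\exp(q'n^2(n-1)^{-2}U_j)$. This follows from (1), because $q'n^2(n-1)^{-2}T'=q'Tn/(n-1)<t_c$.
\end{proof}

\end{document}
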